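\documentclass[11pt]{article}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{The Shepp--Olkin Problem for Noisy Linear Channels\\ and the Korada--Macris Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent signs with parameters $p_1,\ldots,p_n$, and let $Y=AX+\sigma Z$ with $Z$ standard Gaussian. Korada and Macris conjectured that fair signs maximize the entropy of $Y$ for every CDMA signature matrix $A$. We disprove this at every noise level $\sigma>0$, using matrices with entries $\pm1/\sqrt m$ and a loss proportional to the number of users. We also prove that the conjecture holds for every real matrix with $\|A\|^2\le0.98\,\sigma^2$. The positive result comes from a Shepp--Olkin inequality for arbitrary matrices: the entropy power of $Y$ is jointly concave in the parameter vector and the noise covariance, provided that the covariance dominates $4AA^{\mathsf T}$. For equal weights no lower bound on the noise is needed. The Shannon entropy and the R\'enyi entropies of order $0<q<1$ of a Bernoulli sum remain concave after adding any log-concave noise. For such noise, this proves a conjectured capacity bound of Alishahi, Marvasti, Aref and Pad.
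\end{abstract}

\section{Introduction}

The Shepp--Olkin theorem says that the entropy of a sum of independent Bernoulli variables is a concave function of their parameters. By symmetry, fair coins maximize it. This determines the sum capacity of the binary adder channel \cite{CW79,SO81}. The receiver of that channel sees a single unweighted sum without noise. In most multiple-access models it sees several weighted sums, all of them noisy.

Let $X=(X_1,\ldots,X_n)$ have independent coordinates in $\{-1,1\}$, with $\Pp(X_i=1)=p_i$. For a real $d\times n$ matrix $A$ and a standard Gaussian vector $Z$, put
\[
Y=AX+\sigma Z,\qquad I_{A,\sigma}(p)=I(X;Y)=h(Y)-h(\sigma Z).
\]
Here $h$ is differential entropy and logarithms are natural. The sum capacity of the channel is $\max_p I_{A,\sigma}(p)$. We write $p_*=(\frac12,\ldots,\frac12)$ for the fair input and $\|A\|$ for the operator norm. A \emph{signature matrix} is an $m\times n$ matrix with entries $\pm1/\sqrt m$. It describes a code-division multiple-access (CDMA) system in which every user has signal-to-noise ratio $\sigma^{-2}$.

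Since $I_{A,\sigma}$ is invariant under $p\mapsto 2p_*-p$, a Shepp--Olkin theorem for this channel would make $p_*$ optimal. Korada and Macris conjectured that $p_*$ is optimal for every signature matrix \cite{KM10}.

We show that this conjecture is false, however weak the individual users are. Concavity and the optimality of $p_*$ do hold, uniformly in both dimensions, when the noise dominates the operator norm of $A$. When all weights are equal, they hold at every noise level.

\subsection{Prior work}

Shepp and Olkin posed the concavity problem in \cite{SO81}, and Hillion and Johnson solved it by discrete transport \cite{HJ16,HJ17}. Wang proved that concavity extends to the R\'enyi and Tsallis entropies of order $q$ exactly when $0<q\le1$ \cite{Wan26}. These papers treat noiseless unweighted sums. We borrow from Hillion and Johnson the idea of writing the first two derivatives of the law as divergences. Our result for orders $q<1$ uses Wang's local inequality.

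Korada and Macris observed that fair inputs maximize the mutual information averaged over random signatures, and stated the case of a fixed matrix as a conjecture \cite{KM10}. Alishahi, Marvasti, Aref and Pad extended the conjecture to arbitrary symmetric noise. They derived from it a conditional upper bound on the sum capacity \cite[Section~4]{AMAP09}.

Costa proved that entropy power is concave in the variance of added Gaussian noise \cite{Cos85}. See \cite{Vil00} for a short proof and \cite{PP08} for a multivariate version. Our continuous argument uses two classical tools: Pr\'ekopa's theorem \cite{Pre73} and a weighted Bochner identity. A related use of the symmetric part of a Jacobian, for a different convexity property of entropy, appears in \cite{LLSY26}. We also use a bound of Majani and Rumsey on optimal binary inputs \cite{MR91}, and the product theorem for Lorentzian polynomials of Br\"and\'en and Huh \cite{BH20}.

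\subsection{Our results}

The first theorem settles the conjecture and gives a range in which its conclusion is true.

\begin{theorem}\label{thm:main}
Let $\sigma>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a signature matrix $A$ with
\[
\max_p I_{A,\sigma}(p)>I_{A,\sigma}(p_*).
\]
Moreover, for some $c(\sigma)>0$, the difference is at least $c(\sigma)n$ along a sequence of signature matrices with $n\to\infty$.
\item If $A$ is any real matrix with $\|A\|^2\le0.98\,\sigma^2$, then $p_*$ maximizes $I_{A,\sigma}$. The capacity region then consists of the nonnegative rate vectors satisfying
\[
\sum_{i\in J}R_i\le I_{A_J,\sigma}(p_*)\qquad(J\subseteq\{1,\ldots,n\}),
\]
where $A_J$ is the submatrix with columns in $J$.
\end{enumerate}
\end{theorem}

The method behind part (ii) gives an inequality that is of Shepp--Olkin type in one argument and of Costa type in the other. Let $Z_\Sigma$ be a centered Gaussian vector with covariance $\Sigma$.

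\begin{theorem}\label{thm:power}
Let $A$ be a real $d\times n$ matrix, and let $W$ have any log-concave law on $\R^d$, possibly degenerate. With $X$, $Z_\Sigma$ and $W$ independent, the entropy power
\[
(p,\Sigma)\longmapsto\exp\Big(\frac2d\,h(AX+Z_\Sigma+W)\Big)
\]
is jointly concave on $[0,1]^n\times\{\Sigma\succ0:\ \Sigma\succeq4AA^{\mathsf T}\}$.
\end{theorem}

The case $A=0$, $W=0$, $\Sigma=tI$ shows that the exponent $2/d$ cannot be increased. By Theorem \ref{thm:main}(i), no bound on the individual columns of $A$ can replace the condition on $AA^{\mathsf T}$.

For equal weights the noise can be arbitrarily small.

\begin{theorem}\label{thm:equal}
Let $S$ be a sum of independent Bernoulli variables with parameters $p_1,\ldots,p_n$. Let $W$ be an independent real variable with a log-concave density, and let $f$ be the density of $S+W$. Then $h(S+W)$ is jointly concave on $[0,1]^n$, and so is $\int f^q$ for every $0<q<1$. In particular, the R\'enyi and Tsallis entropies of $S+W$ are concave for $0<q\le1$.
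\end{theorem}

Thus the bound of \cite[Proposition~4]{AMAP09} is valid for log-concave noise, although the conjecture from which it was derived is false.

\begin{corollary}\label{cor:bound}
Let $A$ be an $m\times n$ signature matrix, and let $N$ have independent coordinates with a common symmetric log-concave density. For every $p$,
\[
I(X;AX+N)\le m\Big[h\Big(\frac{X_1^*+\cdots+X_n^*}{\sqrt m}+N_1\Big)-h(N_1)\Big],
\]
where the $X_i^*$ are independent fair signs. For $m=1$, fair inputs attain the bound.
\end{corollary}

\subsection{Technique overview}

The counterexample is first built on a torus. The receiver sees $k$ coordinates whose joint law is exactly uniform for fair inputs. A bias $t$ changes this law by $O(t^2)$, so it costs only $O(t^4)$ in entropy. One further coordinate is very noisy, and its dependence on the others is concentrated on an atypical set. The bias moves probability onto that set and so dilutes the dependence. The resulting gain involves all pairs of users, whereas the competing loss involves single users. For large $k$ the gain wins.

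We then realize the torus model by a signature matrix. Many fair users with the same column act as a reduction modulo a lattice. We use this once to create the torus. We use it again to hide the unwanted components that arise when a real matrix is replaced by a matrix of signs.

For the positive results, we write the first two derivatives of the output density as $-\dv g$ and $\dv\dv\Pi$. The fields $g$ and $\Pi$ are Taylor coefficients of a function of one additional variable. This function is log-concave by Pr\'ekopa's theorem and a two-by-two determinant for each user. Its Hessian supplies the matrix inequality needed in the second variation of entropy. For equal weights, Lorentzian polynomials take the place of Pr\'ekopa's theorem.

\section{Preliminaries}

Random variables introduced separately are independent. We use Pr\'ekopa's theorem in the following form: if $F(x,y)$ is log-concave, then so is $y\mapsto\int F(x,y)\,dx$ \cite{Pre73}. We write $h_2$ for the binary entropy function.

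\begin{lemma}\label{lem:cont}
Suppose that $X$ takes at most $K$ values and that the laws of $(X,Y)$ and $(X,Y')$ are at total variation distance $\varepsilon$. Then
\[
|I(X;Y)-I(X;Y')|\le\varepsilon\log K+h_2(\varepsilon).
\]
\end{lemma}

\begin{proof}
Couple the two pairs so that they agree on an event $E$ of probability $1-\varepsilon$. Conditioning on the indicator of $E$ shows that both $H(X\mid Y)$ and $H(X\mid Y')$ lie between $(1-\varepsilon)H(X\mid Y,E)$ and this number plus $\varepsilon\log K+h_2(\varepsilon)$.
\end{proof}

By Scheff\'e's lemma, $I(X;AX+V+\sigma Z)$ is therefore continuous in $A$ and under weak convergence of the additional noise $V$. The same holds for channels on a torus.

\begin{lemma}\label{lem:wrap}
Let $\gamma_1,\ldots,\gamma_r$ generate a discrete subgroup $\Gamma$ of $\R^d$. Let $S_N=\sum_jM_j\gamma_j$, where the $M_j$ are independent $\operatorname{Binomial}(N,\frac12)$ variables. If $X$ takes finitely many values and $(X,Y)$ is independent of $S_N$, then
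\[
I(X;Y+S_N)\longrightarrow I(X;Y\bmod\Gamma)\qquad(N\to\infty).
\]
\end{lemma}

\begin{proof}
Data processing gives $I(X;Y+S_N)\ge I(X;Y\bmod\Gamma)$. Write $Y=Y_0+G$, with $Y_0$ in a Borel fundamental domain and $G\in\Gamma$. For each fixed $\gamma\in\Gamma$, the total variation distance between $S_N+\gamma$ and $S_N$ tends to zero, since this is true for integer shifts of a binomial law. By dominated convergence, the same holds for $(X,Y+S_N)$ and $(X,Y_0+S_N)$. Now apply Lemma \ref{lem:cont} and the inequality $I(X;Y_0+S_N)\le I(X;Y_0)$.
\end{proof}

Up to a translation, a user with column $a$ adds a Bernoulli multiple of $2a$ to the output. We call $2a$ the \emph{step} of that user. We call $A$ \emph{$\sigma$-deficient} if $p_*$ does not maximize $I_{A,\sigma}$.

If $V$ is the total contribution of some additional fair users, then
\begin{equation}\label{eq:fair}
h(AX+V+\sigma Z)=I(X;AX+V+\sigma Z)+h(V+\sigma Z).
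\end{equation}
Consequently, if the mutual information in \eqref{eq:fair} is not maximized at $p_*$, then the matrix enlarged by these users is $\sigma$-deficient.

\section{Proofs of the main results}

\subsection{Fair inputs fail on a torus}

Give $\T_4=\R/4\Z$ and $\T_3=\R/3\Z$ their Haar probability measures. Fix a noise level $\varsigma>0$. Let $k=2\ell$, and put $\epsilon_i=1$ for $i\le\ell$ and $\epsilon_i=-1$ for $i>\ell$.

The inputs are $B_1,\ldots,B_k\in\{0,1\}$, with $\Pp(B_i=0)=(1+t)/2$. Let the $\eta_i\in\{0,1\}$ be fair, the $U_i$ uniform on $[0,2]$, the $G_i$ standard Gaussian, and $R$ uniform on $\T_4$. For $\tau\ge\varsigma$, the outputs are
\begin{equation}\label{eq:model}
\begin{aligned}
Y_i&=2B_i+\eta_i+U_i+\varsigma G_i+R\pmod4,\qquad 1\le i\le k,\\
\Theta&=\sum_{i=1}^k\epsilon_i(B_i+\eta_i)+\tau G_0\pmod3.
\end{aligned}
\end{equation}
Let $\mathcal H(t)$ be the entropy of $(Y,\Theta)$. The channel is additive, so $\mathcal H(t)$ and $I(B;Y,\Theta)$ differ by a constant.

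\begin{proposition}\label{prop:torus}
For every $\varsigma>0$ there are $\ell$ and $\tau\ge\varsigma$ such that $\mathcal H''(0)>0$. In particular, $\mathcal H(t)>\mathcal H(0)$ for some $t$.
\end{proposition}

\begin{proof}
Let $\rho$ be the density of $U_1+\varsigma G_1$ on $\T_4$, and put $\rho_j(y)=\rho(y-j)$. Because $U_1$ is uniform on half of the circle,
\begin{equation}\label{eq:half}
\rho_0+\rho_2=\rho_1+\rho_3=2.
\end{equation}
Write $\widehat\varphi(a)=\int\varphi(y)e^{\ii\pi ay/2}\,dy$ for $a\in\Z$. Then $\widehat\rho(0)=1$ and $\widehat\rho(1)\ne0$.

Let $\omega=e^{2\pi\ii/3}$. By \eqref{eq:half}, the density of $2B_1+\eta_1+U_1+\varsigma G_1$ is $1+t\chi$, where
\[
\chi=\tfrac12(\rho_0+\rho_1-2).
\]
If each outcome is weighted by $\omega^{B_1+\eta_1}$, this density becomes
\[
u_t=\frac{1+t}4(\rho_0+\omega\rho_1)+\frac{1-t}4(\omega\rho_2+\omega^2\rho_3).
\]
Set $u_t^{(i)}=u_t$ for $i\le\ell$ and $u_t^{(i)}=\overline{u_t}$ for $i>\ell$. Define
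\[
F_0(y)=\int_{\T_4}\prod_{i=1}^k\big(1+t\chi(y_i-r)\big)\,dr,
\qquad
F_1(y)=\int_{\T_4}\prod_{i=1}^ku_t^{(i)}(y_i-r)\,dr.
\]

\emph{Reduction to a quadratic quantity.}
With $\lambda=e^{-2\pi^2\tau^2/9}$, the density of $(Y,\Theta)$ is
\[
F(y,\theta)=\sum_{j\in\Z}\lambda^{j^2}e^{-2\pi\ii j\theta/3}F_j(y),
\]
where $F_j$ equals $F_0$, $F_1$ or $\overline{F_1}$ according as $j\equiv0$, $1$ or $2\pmod3$. Since $\int\chi=0$,
\begin{equation}\label{eq:F0}
F_0=1+\frac{t^2}2Q+O(t^3),\qquad Q(y)=\sum_{i\ne j}K(y_i-y_j),
\end{equation}
where $K(y-y')=\int\chi(y-r)\chi(y'-r)\,dr$.

For fixed $\ell$, the integral $\iint F\log F$ is smooth in $(t,\lambda)$ near $(0,0)$. Expansion in $\lambda$ gives
\[
-\mathcal H(t)=\int F_0\log F_0+\lambda^2\Psi(t)+O(\lambda^3),
\qquad
\Psi(t)=\int\frac{|F_1|^2}{F_0},
\]
and the error bound also holds after two derivatives in $t$. The first integral is $O(t^4)$ by \eqref{eq:F0} and $\int F_0=1$. Hence
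\[
\mathcal H''(0)=-\lambda^2\Psi''(0)+O(\lambda^3).
\]
It suffices to find $\ell$ with $\Psi''(0)<0$ and then to take $\tau$ large. By \eqref{eq:F0},
\begin{equation}\label{eq:Psi}
\Psi''(0)=\Big[\frac{d^2}{dt^2}\int|F_1|^2-\int|F_1|^2Q\Big]_{t=0}.
\end{equation}

\emph{The first term.}
If $\Phi$ is invariant under a common shift of all coordinates, then
\begin{equation}\label{eq:shift}
\int|F_1|^2\Phi=\int_{\T_4}\int_{\T_4^k}\Phi(y)\prod_iu_t^{(i)}(y_i)\,\overline{u_t^{(i)}(y_i+r)}\,dy\,dr.
\end{equation}
In particular, $\int|F_1|^2=\int|C_t(r)|^{2\ell}\,dr$, where
\[
C_t(r)=\int u_t(y)\overline{u_t(y+r)}\,dy=\sum_{a\in\Z}|\widehat u_t(a)|^2e^{\ii\pi ar/2}.
\]
With $\phi_t(z)=\frac12(1+z)+\frac t2(1-z)$, we have
\[
\widehat u_t(a)=\phi_t\big((-1)^a\omega\big)\,\phi_0(\ii^a\omega)\,\widehat\rho(a).
\]
For $|z|=1$, we have $|\phi_t(z)|^2=|\phi_0(z)|^2+t^2|1-z|^2/4$. Thus $C_t=C_0+t^2C_*$ for a bounded function $C_*$.

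Since $\omega$ is not a fourth root of unity, $\widehat u_0(0)$ and $\widehat u_0(1)$ are both nonzero. Therefore $|C_0(r)|<C_0(0)$ for all $r\ne0$. For $\ell\ge2$, put
\[
M_\ell=\int|C_0(r)|^{2\ell-4}\,dr,\qquad
\nu_\ell(dr)=M_\ell^{-1}|C_0(r)|^{2\ell-4}\,dr.
\]
The probability measures $\nu_\ell$ converge weakly to the point mass at $0$. The first term of \eqref{eq:Psi} equals
\begin{equation}\label{eq:loss}
4\ell\int|C_0|^{2\ell-2}\operatorname{Re}\big(C_*\overline{C_0}\big)\,dr=O(\ell)\,M_\ell.
\end{equation}

\emph{The second term.}
Apply \eqref{eq:shift} at $t=0$ with $\Phi=K(y_i-y_j)$. Integrating out the other coordinates produces $|C_0|^{2\ell-4}$ times one of $C_0^2$, $|C_0|^2$ and $\overline{C_0}^{\,2}$. The pair $(i,j)$ therefore contributes $M_\ell\int\varphi\,d\nu_\ell$. Here $\varphi$ is continuous and depends only on $(\epsilon_i,\epsilon_j)$. In every case $\varphi(0)=C_0(0)^2\kappa$, where
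\[
\kappa=\iint K(y-y')|u_0(y)|^2|u_0(y')|^2\,dy\,dy'
=\int\Big(\int\chi(y-r)|u_0(y)|^2\,dy\Big)^2dr.
\]
It follows that
\begin{equation}\label{eq:gain}
\int|F_1|^2Q\,\Big|_{t=0}=2\ell(2\ell-1)\big(C_0(0)^2\kappa+o(1)\big)M_\ell
\qquad(\ell\to\infty).
\end{equation}

It remains to check that $\kappa>0$. For this it is enough that $\chi$ and $|u_0|^2$ both have a nonzero first Fourier coefficient. We have $\widehat\chi(1)=\frac12(1+\ii)\widehat\rho(1)\ne0$. Put $\zeta=\rho_0+\rho_3-2$. The identity $4\overline\omega u_0=\overline\omega\rho_0+\rho_1+\rho_2+\omega\rho_3$ and \eqref{eq:half} give
\[
16|u_0|^2=\big(1-\tfrac32\zeta\big)^2+\tfrac34(\rho_3-\rho_0)^2.
\]
Both $\zeta$ and $\rho_3-\rho_0$ change sign under $y\mapsto y+2$. So only the term $-3\zeta$ on the right has odd Fourier coefficients, and $\widehat\zeta(1)=(1-\ii)\widehat\rho(1)\ne0$.

Thus $\kappa>0$. Equations \eqref{eq:Psi}, \eqref{eq:loss} and \eqref{eq:gain} now give $\Psi''(0)<0$ for all large $\ell$.
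\end{proof}

\subsection{From the torus to signature matrices}

We prove Theorem \ref{thm:main}(i) in two steps.

\begin{lemma}\label{lem:real}
For every $\sigma>0$ there is a $\sigma$-deficient $d\times n$ matrix $D$ such that all entries of $\sqrt d\,D$ are rational and lie in $[-1,1]$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:torus} with $\varsigma=2\sigma$, and fix $t$ with $\mathcal H(t)>\mathcal H(0)$. Let $e_0,\ldots,e_k$ be the standard basis of $\R^{k+1}$, where $e_0$ corresponds to $\Theta$.

The model \eqref{eq:model} is a channel modulo the lattice $\Gamma$ generated by $3e_0,4e_1,\ldots,4e_k$. Its inputs have steps $2e_i+\epsilon_ie_0$, and its noise includes white Gaussian noise of level $\varsigma$. Modulo $\Gamma$ and up to translation, each remaining noise term is a weak limit of contributions of fair users.
\begin{itemize}
\item The variable $\eta_i$ is a fair user with step $e_i+\epsilon_ie_0$.
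\item The variable $U_i$ is the limit obtained from the steps $e_i,\frac12e_i,\frac14e_i,\ldots$.
\item The variable $R$ is approximated by $N$ users with step $\frac4L(e_1+\cdots+e_k)$, where $L\ge k$ is an integer. Let $N\to\infty$ and then $L\to\infty$.
\item The excess Gaussian noise in $\Theta$, of variance $\tau^2-\varsigma^2$, is approximated by many small steps along $e_0$.
\end{itemize}
By continuity, the strict inequality between the two mutual informations persists for a finite approximation. By Lemma \ref{lem:wrap}, it also persists if we replace the reduction modulo $\Gamma$ by sufficiently many fair users with steps $3e_0,4e_1,\ldots,4e_k$. By \eqref{eq:fair}, the resulting real matrix is $2\sigma$-deficient.

All steps have $\ell_1$-norm at most $4$, so all columns have $\ell_1$-norm at most $2$. Dividing by $2$ gives a $\sigma$-deficient matrix whose columns have $\ell_1$-norm at most $1$. Add zero rows until the number $d$ of rows is a power of two. Then multiply on the left by an orthogonal Hadamard matrix, whose entries are $\pm1/\sqrt d$. Neither operation changes the mutual information, and every entry now has absolute value at most $1/\sqrt d$. A small perturbation gives the required rationality.
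\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
Take $D$ from Lemma \ref{lem:real}. Let $M$ be a large multiple of twice a common denominator of the entries of $\sqrt d\,D$. Each of these entries is then the average of $M$ signs. Put $m=dM$. Replace each entry by such a vertical block of signs and divide by $\sqrt m$. This gives an $m\times n$ signature matrix $A$.

Let $V\subset\R^m$ be the space of vectors that sum to zero on each of the $d$ blocks. The normalized indicators of the blocks form an orthonormal basis of $V^\perp$. In this basis, the $V^\perp$-component of $Y=AX+\sigma Z$ is $DX+\sigma Z'$. The $V$-component contains independent Gaussian noise $\sigma Z''$.

For every sign vector $v\in V$, add $N$ fair users with column $v/\sqrt m$. The enlarged matrix is again a signature matrix. The new steps generate a lattice $\Gamma$ in $V$. Exchanging two opposite entries of $v$ within a block shows that
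\[
\Gamma\supseteq\Gamma_0=\frac4{\sqrt m}\,(\Z^m\cap V).
\]
By Lemma \ref{lem:wrap}, the information about $X$ in the enlarged channel tends to $I(X;Y\bmod\Gamma)$ as $N\to\infty$.

We claim that $\sigma Z''$ is almost uniform modulo $\Gamma_0$. Every vector of the dual lattice $\Gamma_0^*$ has the form $\xi=\frac{\sqrt m}4Pz$, where $P$ is the orthogonal projection onto $V$ and $z\in\Z^m$. We may choose $z$ so that all its block averages lie in $[-\frac12,\frac12]$. For an integer $j$ and $|c|\le\frac12$, we have $|j-c|\ge|j|/2$. Hence $|\xi|^2\ge m|z|^2/64$. By its Fourier series, the density of $\sigma Z''$ on $V/\Gamma_0$ differs from $1$ by at most
\[
\sum_{\xi\in\Gamma_0^*\setminus\{0\}}e^{-2\pi^2\sigma^2|\xi|^2}
\le\Big(\sum_{j\in\Z}e^{-\pi^2\sigma^2mj^2/32}\Big)^m-1,
\]
which tends to zero as $M\to\infty$.

Thus, given $X$, the $V$-component of $Y$ modulo $\Gamma$ is asymptotically uniform. It is also conditionally independent of the $V^\perp$-component. The number of coordinates of $X$ does not depend on $M$, so Lemma \ref{lem:cont} gives
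\[
I(X;Y\bmod\Gamma)\longrightarrow I_{D,\sigma}(p)\qquad(M\to\infty)
\]
for every $p$. Choose $M$ large and then $N$ large. By \eqref{eq:fair}, the enlarged signature matrix $A'$ is $\sigma$-deficient.

Finally, let $H_r$ be an orthogonal Hadamard matrix of order $r=2^j$. Then $H_r\otimes A'$ is a signature matrix. Up to an orthogonal transformation of the output, it consists of $r$ independent copies of the channel $A'$. Both the number of users and the loss are multiplied by $r$.
\end{proof}

\subsection{A log-concave lift}

We turn to the positive results. Fix $s>0$, and let $\gamma_s$ be the centered Gaussian density of variance $s^2$ on $\R$. For a single parameter $p\in(0,1)$, define
\[
w_p(x)=p\gamma_s(x-1)+(1-p)\gamma_s(x+1),\qquad
b(x)=\int_{-1}^1\gamma_s(x-u)\,du.
\]
Then $\partial_pw_p=-b'$. Also $b\le Cw_p$ for a constant $C=C(p,s)$, because $e^{xu/s^2}\le e^{x/s^2}+e^{-x/s^2}$ for $|u|\le1$. Put
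\[
\mu(x)=\frac1{b(x)}\int_{-1}^1u\,\gamma_s(x-u)\,du,\qquad
\beta(x)=\tanh\Big(\frac x{s^2}+\frac12\log\frac p{1-p}\Big).
\]
Here $\beta(x)$ is the conditional mean of the sign given its noisy observation $x$. We say that $(p,s)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\sup_{x\in\R}\big(1-2\mu(x)\beta(x)+\mu(x)^2\big)<s^2.
\end{equation}
The left side is at most $4$, so every pair with $s>2$ is admissible.

\begin{lemma}\label{lem:lift}
If $(p,s)$ is admissible, then $(x,r)\mapsto w_p(x)+rb(x)$ is positive and log-concave on $\R\times(-r_0,r_0)$ for some $r_0>0$.
\end{lemma}

\begin{proof}
The function $F=w_p+rb$ is positive for small $|r|$, since $b\le Cw_p$. It is the convolution of $\gamma_s$ with the signed measure
\[
\nu_r=p\delta_1+(1-p)\delta_{-1}+r\,\mathbf 1_{[-1,1]}(u)\,du.
\]
Let $\langle\cdot\rangle$ denote integration against $\gamma_s(x-u)\nu_r(du)/F$, which has total mass one. With $v=b/F$, differentiation gives
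\[
-\nabla^2\log F=
\begin{pmatrix}
s^{-4}\big(s^2-\langle u^2\rangle+\langle u\rangle^2\big)&-s^{-2}v\,(\mu-\langle u\rangle)\\[2pt]
-s^{-2}v\,(\mu-\langle u\rangle)&v^2
\end{pmatrix}.
\]
This matrix is positive semidefinite exactly when $\langle(u-\mu)^2\rangle\le s^2$. At $r=0$, the left side equals $1-2\mu\beta+\mu^2$. Since $b/w_p$ is bounded and $(u-\mu)^2\le4$, it changes by $O(|r|)$ uniformly in $x$. The lemma follows from \eqref{eq:adm}.
\end{proof}

\subsection{Concavity of the entropy power}

\begin{proposition}\label{prop:local}
Suppose that every pair $(p_i,s)$ is admissible, that $\Sigma\succ s^2AA^{\mathsf T}$, and that $W$ is log-concave with compact support. Let $\mathcal H(t)$ be the entropy of $AX+Z_\Sigma+W$ along an affine path $(p+t\dot p,\Sigma+t\dot\Sigma)$. Then
\[
-\mathcal H''(0)\ge\frac2d\,\mathcal H'(0)^2.
\]
\end{proposition}

\begin{proof}
Let $\Sigma_0=\Sigma-s^2AA^{\mathsf T}$, and let $\varrho$ be the log-concave density of $Z_{\Sigma_0}+W$. Write $f_t$ for the output density and $f=f_0$. Then
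\[
f(y)=\int\varrho(y-Ax)\prod_iw_{p_i}(x_i)\,dx.
\]
For $\xi\in\R^d$, define
\begin{equation}\label{eq:F}
F_\xi(y,r)=\int\varrho\Big(y-Ax-\frac r2\dot\Sigma\xi\Big)
\prod_i\Big(w_{p_i}(x_i)+r\,\dot p_i\,(A^{\mathsf T}\xi)_i\,b(x_i)\Big)\,dx.
\end{equation}
By Lemma \ref{lem:lift} and Pr\'ekopa's theorem, $F_\xi$ is log-concave in $(y,r)$ on a strip around $r=0$. It depends on $r$ and $\xi$ only through $r\xi$. Hence there are a vector field $g$ and a symmetric matrix field $\Pi$ such that
\[
F_\xi=f+r\ip g\xi+\frac{r^2}2\ip{\Pi\xi}\xi+O(r^3).
\]

\emph{Transport representation.}
Take Fourier transforms in $y$ with kernel $e^{\ii\ip\zeta y}$, and put $z=A^{\mathsf T}\zeta$. We obtain
\[
\widehat F_\xi(\zeta,r)=\widehat\varrho(\zeta)\,e^{\ii r\ip\zeta{\dot\Sigma\xi}/2}
\prod_i\Big(\widehat w_{p_i}(z_i)+r\,\dot p_i\,(A^{\mathsf T}\xi)_i\,\widehat b(z_i)\Big).
\]
Since $\partial_pw_p=-b'$, substituting $\xi=\ii\zeta$ and $r=t$ on the right gives exactly $\widehat f_t(\zeta)$. Comparing Taylor coefficients yields, at $t=0$,
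\begin{equation}\label{eq:transport}
\partial_tf_t=-\dv g,\qquad\partial_t^2f_t=\dv\dv\Pi.
\end{equation}

The fields $g$ and $\Pi$ are linear combinations of derivatives of functions obtained from $f$ by replacing at most two factors $w_{p_i}$ by $b$. Each such function is at most a constant times $f$. It is also a Gaussian convolution of a compactly supported positive measure. Thus all derivatives of $f$, $g$ and $\Pi$ are bounded by a polynomial times $f$. Since $f$ has Gaussian decay and $\log f$ has quadratic growth, the differentiations and integrations by parts below are valid.

\emph{The second variation.}
Set
\[
v=g/f,\qquad J=(\partial_jv_i)_{i,j},\qquad
L=-\nabla^2\log f,\qquad\Delta=vv^{\mathsf T}-\Pi/f.
\]
From \eqref{eq:transport},
\[
\mathcal H'(0)=\int f\tr J,\qquad
-\mathcal H''(0)=\int\frac{(\dv g)^2}f-\int\tr(L\Pi).
\]
Since $(\dv g)/f=\dv v+\ip v{\nabla\log f}$, two integrations by parts give the Bochner identity
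\begin{align*}
\int\frac{(\dv g)^2}f
&=-\int f\big(\ip v{\nabla\dv v}+\ip{Jv}{\nabla\log f}-\ip{Lv}v\big)\\
&=\int f\big(\tr(J^2)+\ip{Lv}v\big).
\end{align*}
In the last step we used $\dv(Jv)=\ip v{\nabla\dv v}+\tr(J^2)$. Therefore
\begin{equation}\label{eq:second}
-\mathcal H''(0)=\int f\big(\tr(J^2)+\tr(L\Delta)\big).
\end{equation}

\emph{The matrix inequality.}
Evaluate the Hessian of $-\log F_\xi$ at $(y,0)$ in the direction $(a,1)$. Log-concavity gives
\[
\ip{La}a-2\ip\xi{Ja}+\ip{\Delta\xi}\xi\ge0\qquad(a,\xi\in\R^d).
\]
In particular, $L\succeq0$. The inequality remains true with $L_\varepsilon=L+\varepsilon I$ in place of $L$. Minimizing over $a$ gives $\Delta\succeq JL_\varepsilon^{-1}J^{\mathsf T}$. With $T=L_\varepsilon^{1/2}JL_\varepsilon^{-1/2}$, it follows that
\[
\tr(J^2)+\tr(L_\varepsilon\Delta)\ge\tr(T^2)+\tr(TT^{\mathsf T})
=\frac12\tr\big((T+T^{\mathsf T})^2\big)\ge\frac2d(\tr J)^2.
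\]
Let $\varepsilon\downarrow0$ and insert the result into \eqref{eq:second}. Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Suppose first that $W$ has compact support. At any point with $p\in(0,1)^n$ and $\Sigma\succ4AA^{\mathsf T}$, choose $s>2$ with $\Sigma\succ s^2AA^{\mathsf T}$. Proposition \ref{prop:local} says that $e^{2\mathcal H/d}$ has nonpositive second derivative in every direction. This proves concavity on the open domain. Appendix \ref{app:limits} treats its boundary and general $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
Take $s^2=1.02$, so that $\sigma^2I\succ s^2AA^{\mathsf T}$. By Lemma \ref{lem:central}, the pair $(p_i,s)$ is admissible whenever $1/e\le p_i\le1-1/e$. Proposition \ref{prop:local}, with $W=0$, shows that $I_{A,\sigma}$ is concave on the cube $[1/e,1-1/e]^n$. By Lemma \ref{lem:MR}, this cube contains a global maximizer $p$. Its reflection $2p_*-p$ is also a maximizer, and hence so is the midpoint $p_*$.

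The capacity region is the closed convex hull, over product inputs, of the regions defined by
\[
\sum_{i\in J}R_i\le I(X_J;Y\mid X_{J^c})=I_{A_J,\sigma}(p_J);
\]
see \cite[Chapter~15]{CT06}. Since $\|A_J\|\le\|A\|$, fair inputs maximize all these bounds at once.
\end{proof}

\subsection{Equal weights with log-concave noise}

Let $c_0,\ldots,c_d$ be a positive sequence with $c_k^2>c_{k-1}c_{k+1}$ for $0<k<d$. It need not sum to one. For $p\in(0,1)^n$ and $N=n+d$, define
\[
\sum_{k=0}^Nf_kz^k=\Big(\sum_{k=0}^dc_kz^k\Big)\prod_{i=1}^n(1-p_i+p_iz).
\]
The sequence $(f_k)$ is again strictly log-concave. Indeed, multiplication by one Bernoulli factor changes $\delta_k=c_k^2-c_{k-1}c_{k+1}$ into
\[
(1-p_i)^2\delta_k+p_i^2\delta_{k-1}+p_i(1-p_i)(c_kc_{k-1}-c_{k+1}c_{k-2}),
\]
and the last term is nonnegative.

Let $f^{(i)}$ and $f^{(i,j)}$ be the coefficient sequences with the indicated factors omitted. Along the path $p+t\dot p$, put
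\[
g_k=\sum_i\dot p_if_k^{(i)},\qquad
\pi_k=\sum_{i\ne j}\dot p_i\dot p_jf_k^{(i,j)}.
\]
Then $f_k'=g_{k-1}-g_k$ and $f_k''=\pi_k-2\pi_{k-1}+\pi_{k-2}$. The next lemma is the inequality of Hillion and Johnson \cite{HJ17}, now with an arbitrary log-concave factor.

\begin{lemma}\label{lem:HJ}
For $0\le k\le N-2$,
\begin{equation}\label{eq:HJ}
\pi_k(f_{k+1}^2-f_kf_{k+2})\le2f_{k+1}g_kg_{k+1}-f_{k+2}g_k^2-f_kg_{k+1}^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the linear operator that sends a monomial $x^\alpha$ to $x^\alpha/\alpha!$. We use the following facts from \cite{BH20}.
\begin{itemize}
\item Linear forms with nonnegative coefficients are Lorentzian. So is $\mathcal N(\sum_kc_kz^kx^{d-k})$ for a positive log-concave sequence $(c_k)$ (Example 2.26).
\item If $\mathcal N(P_1)$ and $\mathcal N(P_2)$ are Lorentzian, then so is $\mathcal N(P_1P_2)$ (Corollary 3.8).
\item Every quadratic partial derivative of a Lorentzian polynomial has a Hessian with at most one positive eigenvalue.
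\end{itemize}
Apply these facts to
\[
P=\Big(\sum_kc_kz^kx^{d-k}\Big)\prod_i\big((1-p_i)x+p_iz+y_i\big).
\]
The entries of the Hessian of $\partial_z^k\partial_x^{N-2-k}\mathcal N(P)$ are coefficients of $P$. Its Gram matrix on the directions $\partial_x$, $\partial_z$ and $\sum_i\dot p_i\partial_{y_i}$ is
\[
\begin{pmatrix}
f_k&f_{k+1}&g_k\\
f_{k+1}&f_{k+2}&g_{k+1}\\
g_k&g_{k+1}&\pi_k
\end{pmatrix}.
\]
This matrix has at most one positive eigenvalue. Its upper left two-by-two block has one eigenvalue of each sign. The Schur complement of that block is therefore nonpositive, which is \eqref{eq:HJ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
We first treat the finite sequence $(f_k)$. For Shannon entropy we follow \cite{HJ17}. Summation by parts gives
\[
\Big(\sum_kf_k\log f_k\Big)''=\frac{g_0^2}{f_1}+\frac{g_{N-1}^2}{f_{N-1}}+\sum_{k=0}^{N-2}E_k,
\]
where
\[
E_k=\frac{g_k^2}{f_k}-\frac{2g_kg_{k+1}}{f_{k+1}}+\frac{g_{k+1}^2}{f_{k+2}}
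+\pi_k\log\frac{f_kf_{k+2}}{f_{k+1}^2}.
\]
Put $a=f_k/f_{k+1}$, $c=f_{k+2}/f_{k+1}$, $z=ac<1$ and $K=-\log z/(1-z)$. By \eqref{eq:HJ},
\[
f_{k+1}E_k\ge\frac{1+zK}a\,g_k^2-2(1+K)g_kg_{k+1}+\frac{1+zK}c\,g_{k+1}^2.
\]
This form is nonnegative if $1+zK\ge\sqrt z\,(1+K)$, which is equivalent to $K\sqrt z\le1$. The latter is the inequality between the geometric and logarithmic means. Hence $-\sum_kf_k\log f_k$ is concave.

For $0<q<1$, we use the estimate of \cite[Section~3.2]{Wan26}. Let $f_0,\ldots,f_N$ be positive and strictly log-concave, and let real numbers $g_0,\ldots,g_{N-1}$ and $\pi_0,\ldots,\pi_{N-2}$ satisfy \eqref{eq:HJ}. With zero values outside these ranges, the estimate is
\[
(q-1)\sum_kf_k^{q-2}(g_{k-1}-g_k)^2+\sum_kf_k^{q-1}(\pi_k-2\pi_{k-1}+\pi_{k-2})\le0.
\]
It is stated there for Bernoulli sums, but the telescoping identity and the two lemmas that prove it use only these hypotheses. Thus $\sum_kf_k^q$ is concave. Both conclusions extend to $[0,1]^n$ by continuity.

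Now let $\varrho$ be the density of $W$, and put $\varrho_R(y)=\varrho(y)e^{-y^2/R}\mathbf 1_{\{|y|\le R\}}$. For each $u\in[0,1)$, the sequence $k\mapsto\varrho_R(u+k)$ is either zero or strictly log-concave on a finite interval. Convolution with the law of $S$ acts separately on each coset $u+\Z$. Apply the finite result on each coset, integrate over $u$, and let $R\to\infty$. Dominated convergence applies because $\varrho$ is bounded and has exponential tails. This proves the concavity of $-\int f\log f$ and of $\int f^q$. For $q<1$, the R\'enyi and Tsallis entropies are increasing concave functions of $\int f^q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
Each coordinate of $AX+N$ is $m^{-1/2}$ times a sum of $n$ independent signs, plus symmetric log-concave noise. By Theorem \ref{thm:equal} and reflection symmetry, its entropy is largest when the signs are fair. Use subadditivity of entropy and $h(N)=mh(N_1)$. For $m=1$, fair inputs give equality.
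\end{proof}

\section{Discussion}

Let $\kappa_*$ be the supremum of all $\kappa$ such that fair inputs are optimal for every real matrix with $\|A\|^2\le\kappa\sigma^2$. Theorem \ref{thm:main} gives
\[
0.98\le\kappa_*<\infty.
\]
We have not determined $\kappa_*$. The counterexample passes through several limits, so its matrices are very large and the constant $c(\sigma)$ is very small. It says nothing about typical random signatures. A restriction on the load $n/m$ does not repair the conjecture: repeating every row equally often and renormalizing lowers the load without changing $A^{\mathsf T}A$.

The hypothesis of equal weights in Theorem \ref{thm:equal} is needed at every noise level. Take two scalar users with step $1$ and many fair users with step $2$. By Lemma \ref{lem:wrap}, the information about the first two users approaches $I(B_1,B_2;B_1+B_2+\sigma Z\bmod2)$. This limit is largest exactly when $\Pp(B_1\ne B_2)=\frac12$. It is therefore maximal at $(0,\frac12)$ and $(\frac12,0)$, but not at their midpoint. By \eqref{eq:fair}, the output entropy is not concave.

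Theorem \ref{thm:power} is proved only for Shannon entropy. In view of \cite{Wan26} and Theorem \ref{thm:equal}, it is natural to ask for a version with R\'enyi orders below one.

\appendix
\section{Two estimates on the central cube}\label{app:central}

\begin{lemma}\label{lem:central}
If $1/e\le p\le1-1/e$, then $\mu^2-2\mu\beta\le0.015$ for all $x$ and $s$. In particular, $(p,s)$ is admissible when $s^2=1.02$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $y=x/s^2>0$; for $y=0$ we have $\mu=0$. The number $\mu$ is the mean of the increasing function $u\tanh(yu)$ under the weight $\cosh(yu)e^{-u^2/(2s^2)}$ on $[0,1]$. Removing the decreasing Gaussian factor can only increase this mean. Hence
\[
0\le\mu\le\coth y-\frac1y\le\frac y3.
\]
Since $\frac12\log(e-1)<0.271$, it follows that $\beta\ge\tanh(3\mu-0.271)$.

If $3\mu\le0.271$, then $\beta\ge3\mu-0.271$, and
\[
\mu^2-2\mu\beta\le0.542\mu-5\mu^2\le\frac{0.271^2}5<0.015.
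\]
If $0.271/3\le\mu\le0.12$, then $\beta\ge0$ and $\mu^2-2\mu\beta\le0.0144$. On $[0.12,1]$, the function $\mu\mapsto2\tanh(3\mu-0.271)-\mu$ is concave and positive at both endpoints. In this last range, therefore, $\mu^2-2\mu\beta\le0$.
\end{proof}

The following bound is due to Majani and Rumsey \cite{MR91}. We include a proof for continuous outputs.

\begin{lemma}\label{lem:MR}
For every $A$ and $\sigma>0$, the function $I_{A,\sigma}$ has a maximizer in $[1/e,1-1/e]^n$.
\end{lemma}

\begin{proof}
Parameters of zero columns may be set to $\frac12$. Fix a user with a nonzero column, and fix all other parameters. The conditional laws $P_\pm$ of $Y$ given $X_i=\pm1$ are distinct translates of each other. As a function of $p=p_i$, the entropy $h(Y)$ is therefore $I(X_i;Y)$ plus a constant.

Put $P=pP_++(1-p)P_-$, $c=p/(1-p)$ and $z=dP_+/dP-1\in[-1,1/c]$. With $\varphi(x)=x\log x-x+1$,
\[
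\frac{\partial}{\partial p}I(X_i;Y)=D(P_+\|P)-D(P_-\|P)
=\int\big(\varphi(1+z)-\varphi(1-cz)\big)\,dP.
\]
We have $\varphi(1+z)=z^2\psi(z)$, where $\psi(z)=\int_0^1\frac{1-u}{1+uz}\,du$ is decreasing. The integrand equals $z^2\big(\psi(z)-c^2\psi(-cz)\big)$, and the second factor is decreasing in $z$. At $z=1/c$, the integrand is $p^{-1}\big(\log(1/p)-1\big)$, which is positive for $p<1/e$. Thus the derivative is positive on $(0,1/e)$. By symmetry it is negative on $(1-1/e,1)$.
\end{proof}

\section{Boundary parameters and unbounded noise}\label{app:limits}

Suppose that probability densities $f_j$ on $\R^d$ converge pointwise to a density $f$, are uniformly bounded, and have uniformly bounded second moments. Then their entropies converge to that of $f$. On a ball this follows from bounded convergence. Outside a large ball, the contributions are uniformly small because
\[
-f_j\log f_j\le|y|f_j+e^{-|y|},\qquad f_j\log f_j\le f_j\log\sup f_j.
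\]

Consequently, $h(AX+Z_\Sigma+W)$ is continuous in $p\in[0,1]^n$ and $\Sigma\succ0$. Concavity therefore extends from the open domain to the full domain of Theorem \ref{thm:power}. For a general log-concave $W$, condition $W$ to lie in a ball of radius $R$. The conditioned law is log-concave and compactly supported, and the same criterion shows that the entropies converge as $R\to\infty$. Concavity is preserved in this pointwise limit.

\end{document}
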